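\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\cn}{\operatorname{cn}}
\newcommand{\dn}{\operatorname{dn}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cK}{{\cal K}}
\newcommand{\VV}{V_{\Phi\Phi}}

\begin{document}

\begin{center}
{\large\bf Stable multi-kink scalar backgrounds in an extra dimension\\ and their low-energy spectrum}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.4cm}
\centerline{ABSTRACT}
\vspace{0.4cm}

The periodic kink of 5D $\phi^4$ theory on $S^1/Z_2$ supports exponentially light Kaluza--Klein fermions when the circle contains two or more of its periods, but it is then unstable. It is shown that one additional scalar stabilizes the same elliptic profile for any number $N$ of periods. At fixed radius the number of tachyons is found in closed form. With dynamical gravity, a necessary and sufficient stability condition is proved for any number of bulk scalars, arbitrary bulk and brane potentials and arbitrary backreaction. It implies that, for weak gravity, the multi-kink background also stabilizes the radius, provided its period exceeds an explicit minimal value. The radion mass is computed. When the kinks are well separated the background carries exactly $\lfloor N/2\rfloor$ light Dirac fermions, whose masses are expressed through a Legendre function with a rigorous error bound.

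\vspace{0.4cm}
\noindent PACS: 11.10.Kk, 11.27.+d, 04.50.-h

\noindent Keywords: extra dimensions, kink solutions, radius stabilization, fermion localization

\section{Introduction}

The vacuum expectation value of a bulk scalar may vary along a compact extra dimension, and fermions coupled to it are then localized near its zeros \cite{RS,GGH}. Grzadkowski and Toharia \cite{GT} solved this problem for an odd $\phi^4$ field on $S^1/Z_2$. The background is an elliptic sine of period $\omega$, and the circumference must be $L=N\omega$ with integer $N$. They argued that $N=2$ is the natural choice, and found numerically that it yields a massive fermion far below the compactification scale.

Two difficulties remain. First, the stability argument of \cite{GT} covers only fluctuations of period $\omega$. Toharia and Trodden \cite{TT} later proved that, for a single odd scalar with any potential, every background with a node between the fixed points is unstable. This excludes all $N\ge2$, and with them the light fermion. Second, the radius was fixed by hand. Once gravity is dynamical, a single scalar whose profile has an interior extremum gives a tachyon \cite{TM,LS}, which excludes $N=1$ as well. Chains of walls can be protected by a winding number if the scalar is an angle \cite{MSSS,EMS}, but a $\phi^4$ field has no such topology.

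One is thus led to several scalars, for which less is known. For one scalar coupled to gravity, necessary and sufficient stability conditions were found by Lesgourgues and Sorbo \cite{LS} and extended to many branes by Olechowski \cite{Ol}. For several scalars, Toharia, Trodden and West \cite{TTW} derived the fluctuation equations and left their analysis open. Aybat and George \cite{AG} obtained sufficient conditions for potentials generated by a superpotential, and Gherghetta and Peloso \cite{GP} set up the eigenvalue problem in a form that can be solved model by model. To our knowledge the criterion of \cite{LS} has not been extended to several scalars. We will give that extension, and use it to remove both difficulties.

Our example contains two canonically normalized real scalars, $\Phi=(\phi,\chi)$, with
\begin{equation}
V=\frac{\lambda}{4}\Big(\phi^2+\chi^2-\frac{m^2}{\lambda}\Big)^2+\frac{\mu^2}{2}\chi^2+V_0\,,
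\qquad \lambda>0,\quad 0<\mu^2<\frac{m^2}{2}\,.
\label{pot}
\end{equation}
This is the potential of Montonen and of Sarker, Trullinger and Bishop \cite{MSTB}. At $\chi=0$ it reduces to that of \cite{GT}. We take $\phi$ odd and $\chi$ even, so that $\phi=\chi'=0$ at the fixed points $y_0=0$ and $y_1=\ell\equiv L/2$. A prime denotes differentiation along the extra dimension, and $V_\Phi$, $\VV$ are the gradient and the Hessian of $V$. Throughout, ``stable'' means that all scalar Kaluza--Klein (KK) modes have $M^2>0$ at tree level.

Section~\ref{sec:bg} gives the background and counts its tachyons at fixed radius. Section~\ref{sec:grav} contains the general criterion with gravity and its application to (\ref{pot}). The light fermions are treated in Section~\ref{sec:ferm}, and Section~\ref{sec:concl} collects the results. The longer derivations are in the Appendix.

\section{Periodic Multi-Kink Background}
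\label{sec:bg}

Without gravity the background obeys $\Phi''=V_\Phi$, which describes a particle moving in a plane in the potential $-V$. In the one-field theory the particle oscillates along a segment and stops at its ends. With two fields it can instead go around an ellipse without ever stopping.

Let $\sn,\cn,\dn$ be the Jacobi functions of modulus $k$, let $K,E$ be the complete elliptic integrals, and put $\bar k^2=1-k^2$. From $\sn''=(2k^2\sn^2-1-k^2)\sn$ and $\cn''=(2k^2\sn^2-1)\cn$ one verifies the solution
\begin{equation}
\Phi=\frac{q}{\sqrt\lambda}\,(A\sn s,\;B\cn s),\qquad s=qy,
\label{bg}
\end{equation}
where
\begin{equation}
q=\frac{\mu}{k},\qquad A^2=\frac{m^2+\mu^2}{q^2}-1,\qquad B^2=A^2-2k^2 .
\end{equation}
Elliptic solutions of this type are well known in coupled $\phi^4$ models \cite{KS}; our subject is their stability. We take $A,B>0$, which requires $\mu^2/(m^2-\mu^2)<k^2<1$. At the lower end of this range $B$ vanishes and (\ref{bg}) becomes the background of \cite{GT}.

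The period $\omega=4kK/\mu$ and the amplitude $A$ both increase with $k$. The boundary conditions hold for $L=N\omega$, and $\phi$ then has $N-1$ nodes between the fixed points. The value $A^2=2$ will be special. It corresponds to
\begin{equation}
k_*^2=\frac{3\mu^2}{m^2+\mu^2},\qquad
\omega_*=\frac{4\sqrt3\,K(k_*^2)}{\sqrt{m^2+\mu^2}}\,,
\label{omstar}
\end{equation}
and $k_*$ lies in the allowed range because $\mu^2<m^2/2$.

\subsection{Scalar spectrum at fixed radius}
\label{sec:flat}

In this subsection we rescale $y$ and $\Phi$ so that $q=\lambda=1$ and $\ell=2NK$. By the min--max principle, the numbers of tachyons and of massless modes equal the index and the nullity of
\begin{equation}
Q[\eta]=\int_0^\ell\big(|\eta'|^2+\eta\cdot\VV\eta\big)\,ds ,
\end{equation}
where the $\phi$ component of $\eta$ vanishes at both ends. The index is the largest dimension of a subspace on which the form is negative definite, and the nullity is the dimension of its kernel. Neither changes under an invertible linear change of variables.

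We resolve $\eta$ along and across the orbit:
\begin{equation}
v=|\Phi'|,\qquad \hat t=\Phi'/v,\qquad \Omega=\hat t\,',\qquad
\eta=\alpha\Phi'+\beta,\quad \beta\cdot\hat t=0 .
\label{split}
\end{equation}
The part of $\beta'$ orthogonal to $\hat t$ is denoted by $D\beta$. This decomposition is classical in orbit theory and is standard in multi-field inflation \cite{GWBM}. At the fixed points $\hat t$ is along the $\phi$ axis, so $\alpha$ vanishes there while $\beta$ is unrestricted. Identity (\ref{ident}) of the Appendix then gives
\begin{equation}
Q=\int p^2\,ds+\cS_0[\beta],\qquad
\cS_0=\int\big[|D\beta|^2+\beta\cdot\VV\beta-3(\Omega\cdot\beta)^2\big]ds ,
\label{Qsplit}
\end{equation}
with $p=v\alpha'-2\Omega\cdot\beta$.

For the orbit (\ref{bg}) define $z=h^2=A^2-2k^2\sn^2 s$, with $h>0$. Then
\begin{equation}
v=h\dn,\quad \hat t=\frac{(A\cn,-B\sn)}{h},\quad
\hat n=\frac{(B\sn,A\cn)}{h},\quad \Omega=-\frac{AB\dn}{z}\,\hat n .
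\end{equation}
The Hessian is $\VV={\rm diag}(2k^2\sn^2-1-k^2,\;2k^2\sn^2-1)+2\Phi\Phi^T$. Using $\Phi\cdot\hat n=AB/h$ and $2\dn^2=z+2-A^2$ we find
\begin{equation}
\hat n\cdot\VV\hat n-3|\Omega|^2=A^2+\frac{B^2}{2}-1-z+\frac{3A^2B^2(A^2-2)}{2z^2}\,.
\end{equation}
On the other hand $h'^2=(A^2-z)(z-B^2)(z+2-A^2)/(2z)$, so
\begin{equation}
\frac{h''}{h}=\frac{d(h'^2)}{dz}=A^2+\frac{B^2}{2}-1-z-\frac{A^2B^2(A^2-2)}{2z^2}\,.
\end{equation}
The difference of these two expressions is $c/z^2$, where
\begin{equation}
c=2A^2B^2(A^2-2).
\end{equation}
Put $\beta=hw\,\hat n$ and $d\tau=ds/z$. Since $h'=0$ at both ends, an integration by parts turns $\cS_0$ into a form with constant coefficients:
\begin{equation}
\cS_0=\int_0^\Theta\Big[\Big(\frac{dw}{d\tau}\Big)^2+c\,w^2\Big]d\tau ,\qquad
\Theta=\int_0^\ell\frac{ds}{z}=\frac{2N\Pi}{A^2}\,.
\label{S0}
\end{equation}
Here $\Pi=\int_0^K(1-2k^2A^{-2}\sn^2s)^{-1}ds$ is a complete elliptic integral of the third kind.

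The only restriction on $p$ comes from $\int\alpha'ds=0$. It reads $\int (p/v)\,ds=2AB\int w\,d\tau$. This fixes the component of $p$ along $1/v$ and leaves the orthogonal part $p_\perp$ free. Let $J=\int_0^\ell v^{-2}ds$ and expand $w=\sum_{j\ge0}w_j\cos(j\pi\tau/\Theta)$. Then
\begin{equation}
Q=\int p_\perp^2\,ds+\frac{2A^2B^2\Theta}{J}\big[(A^2-2)J+2\Theta\big]w_0^2
+\frac{\Theta}{2}\sum_{j\ge1}\Big[\frac{j^2\pi^2}{\Theta^2}+c\Big]w_j^2 .
\label{diag}
\end{equation}
The coefficient of $w_0^2$ is always positive, because $A^2-2+2\dn^2=z$ gives
\begin{equation}
(A^2-2)J+2\Theta=\int_0^\ell\frac{ds}{\dn^2s}=\frac{\ell E}{\bar k^2K}\,.
\label{Jid}
\end{equation}
The remaining coefficients have the sign of $j^2+c\,\Theta^2/\pi^2$. We have proved:

\medskip\noindent
{\bf (I)} {\it At fixed radius, the background (\ref{bg}) is stable for every $N$ if $\omega\ge\omega_*$. If $\omega<\omega_*$, it has exactly $\lceil N\nu\rceil-1$ tachyons, where
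\begin{equation}
\nu=\frac{2B}{\pi A}\sqrt{4-2A^2}\;\Pi\,,
\end{equation}
and it has a massless mode exactly when $N\nu$ is an integer. It is then stable if and only if $N\nu<1$.}

\medskip
By \cite{TT}, two is the smallest number of scalars for which a stable background with nodes can exist. Two limits provide checks.
\begin{itemize}
\item For $\mu\to0$ at fixed $q$ the orbit is a circle, $\Pi=\pi/2$ and $\nu^2=4-2A^2$. The condition becomes $m^2/q^2>3-1/(2N^2)$, which is the Eckhaus boundary in a finite domain \cite{TB}.
\item For $k\to1$ we have $A^2\to m^2/\mu^2>2$. Each kink becomes an isolated Bloch wall, which is known to be stable \cite{WB}.
\end{itemize}

\section{Radius Stabilization}
\label{sec:grav}

We now consider any number $n$ of scalars, with smooth bulk and brane potentials. In signature $(-++++)$ the action on the covering circle is
\begin{equation}
\int d^5x\sqrt{-g}\,\Big[\frac{R}{2\kappa^2}-\frac12(\partial\Phi)^2-V(\Phi)\Big]
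-2\sum_{i=0,1}\int_{y_i}d^4x\sqrt{-g_4}\;U_i(\Phi).
\end{equation}
Let $W_i\subset\mathbb R^n$ be the subspace of fields that are even at $y_i$, and put $\gamma=\kappa^2/3$, $\sigma_0=-1$, $\sigma_1=1$. For the metric $a^2(y)\,dx^\mu dx_\mu+dy^2$, with $H=a'/a$, the background equations are
\begin{equation}
\Phi''+4H\Phi'=V_\Phi,\qquad H'=-\gamma v^2,\qquad 2H^2=\gamma\big(\tfrac12v^2-V\big).
\label{bgeq}
\end{equation}
At $y_i$ one requires $\Phi\in W_i$, $\;\sigma_i\Phi'+U_{i,\Phi}\perp W_i$ and $H=\sigma_i\gamma U_i$. We consider backgrounds that are smooth on $[0,\ell]$, with $a>0$.

\subsection{Scalar spectrum with gravity}

The spin-2 tower has no tachyons \cite{AG}. Scalar modes are described by $\Phi\to\Phi+\eta$ together with the metric $a^2(1-2F)\,dx^\mu dx_\mu+(1+4F)\,dy^2$. A mode of 4D mass $M$ satisfies
\begin{gather}
(a^2F)'=\gamma a^2\,\Phi'\cdot\eta ,\label{con}\\
e_0\equiv\Phi'\cdot\eta'-\Phi''\cdot\eta-2v^2F+\frac{M^2F}{\gamma a^2}=0,\label{e0}\\
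e\equiv-\eta''-4H\eta'+\VV\eta+6F'\Phi'+4FV_\Phi-\frac{M^2}{a^2}\eta=0,\label{e1}\\
\eta\in W_i,\qquad \sigma_i(\eta'-2F\Phi')+U_{i,\Phi\Phi}\,\eta\perp W_i\qquad\text{at }y_i .\label{bc}
\end{gather}
These are the standard equations, Eqs.~(5.2)--(5.4) of \cite{AG}, with $F''$ eliminated by means of (\ref{con}).

Suppose that $\Phi'$ has no zero, so that (\ref{split}) makes sense. Consider a transverse field $\beta(y)$ and two numbers $\alpha_0,\alpha_1$, subject only to
\begin{equation}
\eta_i\equiv\alpha_i\Phi'(y_i)+\beta(y_i)\in W_i .
\label{adm}
\end{equation}
On such triples define
\begin{align}
\cS={}&\int_0^\ell a^4\big[|D\beta|^2+\beta\cdot\VV\beta-3(\Omega\cdot\beta)^2\big]dy\nonumber\\
&+\sum_i a^4\Big[\eta_i\cdot U_{i,\Phi\Phi}\,\eta_i+\sigma_i\alpha_i\,\Phi''\cdot(\alpha_i\Phi'+2\beta)\Big]_{y_i}.
\label{S}
\end{align}
The following criterion is proved in the Appendix.

\medskip\noindent
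{\bf (II)} {\it For any $\kappa>0$, a background is stable if and only if the vector $\Phi'$ has no zero in $[0,\ell]$ and $\cS$ is positive definite. When $\Phi'$ has no zero, the numbers of tachyons and of massless scalars equal the index and the nullity of $\cS$. A non-constant background for which $\Phi'$ vanishes at an interior point has a tachyon.}

\medskip
Both the metric fluctuation and the bulk fluctuation along the orbit have dropped out of (\ref{S}). A related decoupling of the mode equations at $M^2=0$ was noticed for thick branes in \cite{CGL}. Two special cases are worth recording.
\begin{itemize}
\item For one even scalar there is no $\beta$. The criterion becomes $\phi'\ne0$ together with $U_{i,\phi\phi}+\sigma_i\phi''/\phi'>0$ on both branes. These are the conditions of \cite{LS,Ol}.
\item For one odd and one even scalar, the system of \cite{TTW}, with $\phi'(y_i)\neq0$, condition (\ref{adm}) fixes $\alpha_i$ in terms of $\beta(y_i)$. Stability is then decided by one ordinary Sturm--Liouville problem.
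\end{itemize}
In general the individual profiles may have extrema, as long as their derivatives do not all vanish at the same point.

\subsection{Minimal size and radion mass}

We return to the potential (\ref{pot}), with constant tensions $U_i$, and fix $L=N\omega$ with $\omega>\omega_*$.

We first construct the background. Integrate the first two equations of (\ref{bgeq}) from $y=0$, with $a=1$ and $H=\phi=\chi'=0$. The pair $(\phi(\ell),\chi'(\ell))$ is a smooth function of $(\phi'(0),\chi(0))$ and of $\gamma$. At $\gamma=0$ it vanishes on the solution (\ref{bg}). Its Jacobian with respect to the initial data is invertible there, since a null vector would be a massless mode at fixed radius, which (I) excludes. The implicit function theorem therefore gives a solution for all small $\gamma$, within $O(\gamma)$ of (\ref{bg}).

The third equation of (\ref{bgeq}) is preserved by the first two. At $y=0$ it relates $L$ to the bulk constant:
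\begin{equation}
V_0=\frac{(q^2-\mu^2)(2m^2-\mu^2-3q^2)}{4\lambda}+O(\gamma).
\label{V0}
\end{equation}
The leading term decreases from $(m^2-2\mu^2)^2/(12\lambda)$ to zero as $\omega$ grows from $\omega_*$ to infinity, so $V_0$ selects the radius. (Its maximum lies at $\omega_*$, in agreement with the relation between the Eckhaus instability and extrema of a first integral \cite{KY}.) The junction conditions hold with $U_0=0$ and $U_1=-\int_0^\ell v^2dy$. The latter is the usual tuning of the 4D cosmological constant.

For small $\gamma$ the vector $\Phi'$ has no zero, and it still points along the $\phi$ axis at both ends. Hence $\alpha_i=0$ and the boundary terms of (\ref{S}) vanish. The coefficients of $\cS$ tend uniformly to those of $\cS_0$ as $\gamma\to0$. By (\ref{S0}), $\cS_0$ is coercive if $c>0$, and it is negative on constant $w$ if $c<0$. Both properties survive a small change of the coefficients, so (II) gives:

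\medskip\noindent
{\bf (III)} {\it For every $N\ge1$ and every $L>N\omega_*$, the gravitating background exists and is stable for all sufficiently small $\kappa>0$. If $L<N\omega_*$, any family of backgrounds with constant tensions that tends to the flat solution (\ref{bg}) as $\kappa\to0$ has a tachyon for small $\kappa$.}

\medskip
Thus $N\omega_*$ is the sharp minimal size for this family at weak gravity. For $N=2$ and $\mu\ll m$ it equals $4\sqrt3\,\pi/m$. No field-dependent brane potential of the Goldberger--Wise type \cite{GW} is used, and for $N\ge2$ neither scalar is monotonic.

For $L>N\omega_*$ exactly one scalar, the radion, becomes light as $\kappa\to0$. Its mass, derived in the Appendix, is
\begin{equation}
M_{\rm rad}^2=\frac{2\kappa^2}{3\lambda}\,(q^2-\mu^2)(m^2+\mu^2-3q^2)\,\frac{K}{E}+O(\kappa^4).
\label{rad}
\end{equation}
At given $\omega$ the leading term is independent of $N$, and it vanishes at $\omega=\omega_*$.

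\section{Light Fermions}
\label{sec:ferm}

We add a bulk fermion with Yukawa coupling $f\phi\bar\psi\psi$, $f>0$, and with $\psi_R$ even and $\psi_L$ odd. The orbifold parity forbids $\chi\bar\psi\psi$. We work in the flat limit and use $s$ as the variable. A mode of mass $q\epsilon$ obeys
\begin{equation}
(\partial_s+\delta k\sn s)\,\psi_R=\epsilon\,\psi_L,\qquad
(-\partial_s+\delta k\sn s)\,\psi_L=\epsilon\,\psi_R,
\end{equation}
where $\delta=fA/(k\sqrt\lambda)$, and $\psi_L=0$ at $s=0$ and $s=2NK$. These are the equations of \cite{GT}, with a different relation between $\delta$ and $f$. The whole $N=2$ tower found there is therefore realized on a stable background. We now determine its light part analytically, for all $N$. Exponentially light states on a kink--antikink pair were studied in \cite{CV,BD}, and the half-period symmetry used below was exploited in \cite{DF,GT}.

The chiral zero mode of \cite{GT} is $\psi_R=\rho^{1/2}$, where
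\begin{equation}
\rho(s)=\Big(\frac{\dn s+k\cn s}{\bar k}\Big)^{2\delta},\qquad \rho(2K\pm s)=\frac1{\rho(s)}\,.
\end{equation}
With $\psi_R=\rho^{1/2}X$ and $\psi_L=\rho^{-1/2}Y$ the equations become
\begin{equation}
X'=\epsilon\,Y/\rho,\qquad Y'=-\epsilon\,\rho X .
\label{XY}
\end{equation}
The transfer matrix of (\ref{XY}) over $[0,2K]$ has unit determinant. The system is invariant under $s\to2K-s$ combined with $X\leftrightarrow Y$, so this matrix has the form
\begin{equation}
\begin{pmatrix}c_1&b\\-b&c_2\end{pmatrix},\qquad c_1c_2+b^2=1 .
\end{equation}
The system is also invariant under a shift by $2K$ combined with $(X,Y)\to(Y,-X)$. Up to $N$ such rotations, propagation over $[0,2NK]$ is therefore given by $G^N$, where
\begin{equation}
G=\begin{pmatrix}-b&c_2\\-c_1&-b\end{pmatrix},\qquad
G^N\begin{pmatrix}1\\0\end{pmatrix}=\begin{pmatrix}\cos N\theta\\-c_1\sin N\theta/\sin\theta\end{pmatrix},
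\qquad\cos\theta=-b .
\end{equation}
The condition $Y(2NK)=0$ requires the upper entry to vanish for odd $N$ and the lower entry for even $N$. The exact spectrum thus consists of the roots of
\begin{equation}
b(\epsilon)=\pm\sin\frac{\pi j}{N},\qquad j\in\mathbb Z,\quad 0\le j<\frac N2,
\label{quant}
\end{equation}
together with the zeros of $c_1(\epsilon)$ when $N$ is even.

To estimate $b$, take the solution with $(X,Y)=(0,1)$ at $s=0$. It satisfies
\begin{equation}
Y''+2\delta k\sn s\;Y'+\epsilon^2Y=0,\qquad Y'(0)=0 .
\end{equation}
The damping is non-negative on $[0,2K]$, so $Y'^2+\epsilon^2Y^2\le\epsilon^2$ there. It follows that $|Y|\le1$ and that $Y\ge\cos\epsilon s$ as long as $\epsilon s\le\pi$. In particular $Y\ge1-2K^2\epsilon^2$ on the whole interval. Since $b=\epsilon\int_0^{2K}(Y/\rho)\,ds$ and $c_2=Y(2K)$, we obtain
\begin{equation}
\epsilon I\,(1-2K^2\epsilon^2)\le b(\epsilon)\le\epsilon I,\qquad
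c_2(\epsilon)>0\ \ \text{for }\epsilon<\frac{\pi}{4K},
\label{bb}
\end{equation}
where $I=\int_0^{2K}\rho^{-1}ds=\int_0^{2K}\rho\,ds$.

To evaluate $I$, write $\rho=e^{\delta t}$. Then $(dt/ds)^2=2\bar k^2(\cosh t_0-\cosh t)$, with $\cosh t_0=(1+k^2)/\bar k^2$. Mehler's integral for the Legendre function gives
\begin{equation}
I=\frac1{\bar k}\int_{-t_0}^{t_0}\frac{e^{\delta t}\,dt}{\sqrt{2(\cosh t_0-\cosh t)}}
=\frac{\pi}{\bar k}\,P_{\delta-1/2}\Big(\frac{1+k^2}{1-k^2}\Big).
\label{I}
\end{equation}

Assume now that $I\ge4K$. For $0<r\le1$ put $x=(Kr/I)^2\le1/16$. Since $(1+4x)^3<2$, we have $(1+4x)[1-2x(1+4x)^2]\ge1$. By (\ref{bb}), $b$ first reaches the value $r$ at a point
\begin{equation}
r/I\le\epsilon\le(1+4x)\,r/I .
\label{root}
\end{equation}

It remains to count the roots. The trace of the transfer matrix over a full period is $-{\rm tr}\,G^2=2-4b^2$. This is the discriminant of the Hill equation obeyed by $\psi_R$, whose potential is even and whose spectrum starts at $\epsilon=0$. We use two standard facts \cite{MW}. The discriminant decreases strictly from $2$ to $-2$ on the first band. The edges of the first gap are the lowest even and the lowest odd antiperiodic eigenvalues, which here are the first zeros of $c_1$ and $c_2$.

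Thus $b$ increases from $0$ to $1$ on the first band. By (\ref{root}) this band ends at $\epsilon\le5/(16K)<\pi/(4K)$. By (\ref{bb}) its upper edge is then the zero of $c_1$, and the gap extends at least to $\pi/(4K)$. Inside the gap $|b|>1$ and there are no modes. We have proved:

\medskip\noindent
{\bf (IV)} {\it If $I\ge4K$, the fermion spectrum below $\pi/\omega$ consists of the chiral zero mode and exactly $\lfloor N/2\rfloor$ Dirac fermions. For $j=1,\dots,\lfloor N/2\rfloor$ their masses are
\begin{equation}
m_j=\frac{q\,\bar k\,\sin(\pi j/N)}{\pi\,P_{\delta-1/2}\big(\frac{1+k^2}{1-k^2}\big)}\,(1+\Delta_j),
\qquad 0\le\Delta_j\le\frac{4K^2}{I^2}\sin^2\frac{\pi j}{N}\,.
\label{mj}
\end{equation}}

\medskip
For any fixed $\delta>0$, $I$ grows like $e^{2\delta K}$ as $k\to1$. The hypothesis then holds and the relative error is exponentially small. The large-argument form of $P_{\delta-1/2}$ gives
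\begin{equation}
m_j\simeq q\,\frac{2^{2\delta+1}\,\Gamma(\delta+\frac12)}{\sqrt\pi\;\Gamma(\delta)}\;e^{-\delta q\omega/2}\,\sin\frac{\pi j}{N}\,.
\end{equation}
The case $N=2$, $j=1$ is the light state found numerically in \cite{GT}. The fermions become light at large $\omega$, which is also where (I) and (III) give stability.

\section{Conclusions}
\label{sec:concl}

We have extended the necessary and sufficient stability condition for two-brane models from one bulk scalar to any number of them. Tachyons are counted by the form (\ref{S}), which involves only the fluctuations transverse to the orbit of the background and two boundary values.

For the quartic potential (\ref{pot}) the flat limit of this form can be diagonalized exactly. The elliptic profile of \cite{GT}, which is unstable for $N\ge2$ in the one-field theory, becomes stable for every $N$ once $\omega>\omega_*$. For weak gravity the same condition stabilizes the radius. The masses of the radion and of the light fermions are given by (\ref{rad}) and (\ref{mj}).

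All of these statements concern small fluctuations at tree level. For $N\ge2$ the background is not the absolute minimum at fixed radius, because $(|\phi|,\chi)$ has the same energy and is not a solution. We have not computed the tunnelling rate. Criterion (II) holds for any $\kappa$, but we have established the stability of the example only for small $\kappa$, with a bound that may depend on $N$ and $L$.

\renewcommand{\theequation}{A-\arabic{equation}}
\setcounter{equation}{0}
\section*{Appendix}

Here we derive (\ref{Qsplit}), criterion (II) and the radion mass (\ref{rad}).

\paragraph{A quadratic identity.}
Differentiating the first equation of (\ref{bgeq}) and using the second gives
\begin{equation}
a^{-4}(a^4\Phi'')'=\VV\Phi'+4\gamma v^2\Phi' .
\label{third}
\end{equation}
Let $\eta=\alpha\Phi'+\beta$ with $\beta\cdot\Phi'=0$, and put $\xi=\alpha^2\Phi'+2\alpha\beta$. Direct expansion and (\ref{third}) give
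\begin{align*}
|\eta'|^2&=|\alpha'\Phi'+\beta'|^2-2\alpha'\,\Phi''\cdot\beta+\Phi''\cdot\xi',\\
\eta\cdot\VV\eta+4\gamma(\Phi'\cdot\eta)^2&=\beta\cdot\VV\beta+a^{-4}(a^4\Phi'')'\cdot\xi .
\end{align*}
We add these and use $\Phi''\cdot\beta=v\,\Omega\cdot\beta$ and $\beta'=D\beta-(\Omega\cdot\beta)\hat t$. The same relations imply $\Phi'\cdot\eta'-\Phi''\cdot\eta=v(v\alpha'-2\Omega\cdot\beta)$. For any function $F$ we therefore have
\begin{align}
&|\eta'-2F\Phi'|^2+\eta\cdot\VV\eta+4\gamma(\Phi'\cdot\eta)^2+4F\,\Phi''\cdot\eta\nonumber\\
&\qquad=p^2+|D\beta|^2+\beta\cdot\VV\beta-3(\Omega\cdot\beta)^2+a^{-4}\big(a^4\,\Phi''\cdot\xi\big)',
\label{ident}
\end{align}
where now
\begin{equation}
p=v\alpha'-2\Omega\cdot\beta-2vF .
\label{pdef}
\end{equation}
For $\gamma=F=0$ and $a=1$ this gives (\ref{Qsplit}). For $\beta=0$ no division by $v$ is needed, and the identity also holds where $\Phi'$ vanishes.

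\paragraph{Variational form of the mode equations.}
Let $\gamma>0$. Let $\cD$ be the space of pairs $(\eta,F)$ with square-integrable derivatives that satisfy the constraint (\ref{con}) and $\eta(y_i)\in W_i$. On $\cD$ define
\begin{align}
\cE={}&\int a^4\Big[|\eta'-2F\Phi'|^2+\eta\cdot\VV\eta+4\gamma(\Phi'\cdot\eta)^2+4F\,\Phi''\cdot\eta\Big]dy\nonumber\\
&+\sum_i\big[a^4\,\eta\cdot U_{i,\Phi\Phi}\,\eta\big]_{y_i},\\
\cN={}&\int a^2\Big[|\eta|^2+\frac{2F^2}{\gamma}\Big]dy .
\end{align}
For a large constant $C$, the form $\cE+C\cN$ is equivalent on $\cD$ to the squared first Sobolev norm, and $\cN$ is compact relative to it. The eigenvalues of $\cE$ relative to $\cN$ are thus real, discrete and bounded below. The numbers of negative and of zero eigenvalues are the index and the nullity of $\cE$. The eigenfunctions are smooth, because the weak equation expresses $\eta''$ through lower derivatives and their integrals.

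We claim that these eigenfunctions are exactly the solutions of (\ref{con})--(\ref{bc}). For smooth $(\eta,F)\in\cD$ and any $(\tilde\eta,\tilde F)\in\cD$, integration by parts with (\ref{bgeq}) and (\ref{con}) shows that the bilinear form of $\cE-M^2\cN$ equals
\begin{equation}
\int a^4\big(\tilde\eta\cdot e-2\tilde Fe_0\big)dy
+\sum_i\Big[a^4\,\tilde\eta\cdot\big(\sigma_i(\eta'-2F\Phi')+U_{i,\Phi\Phi}\,\eta\big)\Big]_{y_i}.
\label{weak}
\end{equation}
Hence every mode is an eigenfunction.

Conversely, suppose that (\ref{weak}) vanishes for all test pairs, and put $\Lambda(y)=2\int_0^ya^2e_0\,dy$. The pair $(0,a^{-2})$ gives $\Lambda(\ell)=0$. The constraint on the test pair then gives
\[
-2\int a^4\tilde Fe_0\,dy=\gamma\int\Lambda a^2\,\Phi'\cdot\tilde\eta\,dy ,
\]
so that $a^4e=-\gamma a^2\Lambda\Phi'$. Differentiating the expression $e_0$ and using (\ref{con}) and (\ref{third}), one finds the Bianchi identity
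\begin{equation}
(a^4e_0)'=-a^4\,\Phi'\cdot e .
\end{equation}
Therefore $(a^2\Lambda')'=2\gamma a^2v^2\Lambda$, with $\Lambda=0$ at both ends. Multiplying by $\Lambda$ and integrating shows that $\Lambda\equiv0$. Thus $e_0=0$ and $e=0$, and the boundary term of (\ref{weak}) gives (\ref{bc}). This proves the claim.

\paragraph{Backgrounds on which $\Phi'$ has no zero.}
By (\ref{ident}),
\begin{equation}
\cE=\int a^4p^2\,dy+\cS[\beta,\alpha_0,\alpha_1],\qquad\alpha_i=\alpha(y_i).
\label{ES}
\end{equation}
Put $u=a^2F/\gamma$. The constraint (\ref{con}) reads $u'=a^2v^2\alpha$, and (\ref{pdef}) becomes
\begin{equation}
\cK u\equiv-\Big(\frac{u'}{a^2v^2}\Big)'+\frac{2\gamma}{a^2}\,u=g,\qquad
g\equiv-\frac{p+2\Omega\cdot\beta}{v}\,,
\label{Ku}
\end{equation}
with $u'(y_i)=a^2v^2\alpha_i$. Since $\gamma>0$, the operator $\cK$ with Neumann conditions is strictly positive. This boundary value problem therefore has exactly one solution for each square-integrable $p$ and each triple $(\beta,\alpha_0,\alpha_1)$ obeying (\ref{adm}).

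So $p$ and $(\beta,\alpha_0,\alpha_1)$ are independent coordinates on $\cD$. The first term of (\ref{ES}) is positive definite in $p$, and hence $\cE$ and $\cS$ have the same index and the same nullity. At fixed radius $p$ obeyed one constraint, which produced the extra positive term in the coefficient of $w_0^2$ in (\ref{diag}). Gravity removes that constraint.

\paragraph{Backgrounds on which $\Phi'$ has a zero.}
If $\Phi$ is constant, $(\eta,F)=(0,a^{-2})$ is a massless mode. Otherwise let $\Phi'(y_*)=0$. Then $\Phi''(y_*)\ne0$, by uniqueness for the initial value problem (\ref{bgeq}).

Solve the regular linear system
\begin{equation}
\alpha'=2\gamma u/a^2,\qquad u'=a^2v^2\alpha
\end{equation}
separately on $[0,y_*]$ and on $[y_*,\ell]$, starting from $\alpha=0$, $u>0$ at the respective fixed point. If $y_*$ is itself a fixed point there is only one piece. On each piece $u$ does not decrease towards $y_*$, so the pieces can be normalized to make $u$ continuous.

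The pair $\eta=\alpha\Phi'$, $F=\gamma u/a^2$ belongs to $\cD$, because $\eta$ vanishes at $0$, $y_*$ and $\ell$. It has $p=0$ and $\beta=0$, and $\xi$ vanishes at the same three points. By (\ref{ident}), $\cE=0$, so the lowest eigenvalue satisfies $M^2\le0$.

If $y_*$ is interior, then $\alpha(y_*^-)>0>\alpha(y_*^+)$, and $\eta'$ jumps at $y_*$. The pair is then not an eigenfunction and cannot minimize $\cE/\cN$. The lowest eigenvalue is therefore strictly negative. This completes the proof of (II).

\paragraph{The radion mass.}
Consider the stable backgrounds of (III), in units $q=\lambda=1$. Here $\alpha_i=0$, so (\ref{Ku}) gives
\begin{equation}
\cN=\int a^2|\beta|^2\,ds+\int g\,\cK^{-1}g\,ds .
\end{equation}
The quadratic form of $\cK$ splits orthogonally between constants and functions with $\int a^{-2}u\,ds=0$. On the latter it has a positive lower bound independent of $\gamma$, by the Poincar\'e inequality. Hence
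\begin{equation}
\int g\,\cK^{-1}g\,ds=\frac{(\int g\,ds)^2}{2\gamma\int a^{-2}ds}+O\Big(\int g^2ds\Big).
\end{equation}
Since $c>0$, the form $\cE$ controls $\int(g^2+|\beta|^2)\,ds$ uniformly for small $\gamma$. The ratio $\cN/\cE$ is thus uniformly bounded on the hyperplane $\int g\,ds=0$, so at most one eigenvalue tends to zero with $\gamma$. For the lowest one,
\begin{equation}
\frac1{M_{\rm rad}^2}=\max\frac{\cN}{\cE}
=\frac1{2\gamma\ell}\,\max_{p,w}\frac{\big(2AB\int w\,d\tau-\int (p/v)\,ds\big)^2}{\int p^2ds+\cS_0}+O(1).
\end{equation}
By (\ref{S0}) the maximum is attained for constant $w$ and $p\propto1/v$. The Cauchy--Schwarz inequality and (\ref{Jid}) give its value,
\begin{equation}
J+\frac{4A^2B^2\Theta}{c}=\frac{\ell E}{(A^2-2)\,\bar k^2K}\,.
\end{equation}
Restoring units, $M_{\rm rad}^2=2\gamma\,(q^4/\lambda)(A^2-2)\,\bar k^2K/E+O(\gamma^2)$, which is (\ref{rad}).

\end{document}
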